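\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
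\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Fusion rules for exact bimodule categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative tensor product of two exact bimodule categories is in general not exact. We show that replacing it by a canonical exact subcategory gives an associative product, so that the exact bimodule categories over any finite tensor category, in any characteristic, span a ring. We prove a Mackey formula for this product and a criterion for the ordinary product to be exact, both in terms of commutative algebras in the center. We prove a factorization theorem for exact bimodule categories and use it to describe the simple modules of the ring by representations of Brauer--Picard groups. For a finite group scheme $G$ we show that the fusion rules of exact $\Rep(G)$-module categories are given by a twisted Burnside formula.
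\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

The relative tensor product $\boxtimes_\C$ of bimodule categories was developed by Greenough \cite{Gr} and by Etingof, Nikshych and Ostrik \cite{ENO}. In \cite{Gr} it is used to organize bimodule categories into a monoidal $2$-category, and the fusion rules of $\Rep(G)$-module categories are identified with the multiplication in a twisted Burnside ring. One would like to have such a ring for every finite tensor category. Its basis should consist of the indecomposable \emph{exact} bimodule categories, which are the analogues of transitive bisets.

For fusion categories in characteristic zero there is no difficulty. In general, however, $\boxtimes_\C$ does not preserve exactness. Gainutdinov and Laugwitz \cite{GL} showed this for module categories over braided categories, and they isolated smaller classes which are closed under the product. For bimodule categories the failure occurs whenever $\C$ is not semisimple: the bimodule category $\C\boxtimes\C$ is exact, while its square $\C\boxtimes\C\boxtimes\C$ is not.

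In this paper we keep all exact bimodule categories and correct the product. We work over an algebraically closed field $k$ of arbitrary characteristic. A full subcategory is called \emph{closed} if it is stable under finite direct sums, subobjects and quotients. For a finite bimodule category $\K$ let $\K^\red$ be the smallest closed sub-bimodule category containing all simple objects. The \emph{reduced product} of a $(\C,\D)$-bimodule category $\M$ and a $(\D,\E)$-bimodule category $\N$ is
\[
\M*\N:=(\M\boxtimes_\D\N)^\red .
\]
Let $\Omega(\C,\D)$ be the free abelian group on the equivalence classes of indecomposable exact $(\C,\D)$-bimodule categories, and put $\Omega(\C)=\Omega(\C,\C)$. In \S\ref{sec:red} we prove

\begin{thm}\label{thm:ring}
Let $\M,\N,\PP$ be composable exact bimodule categories over finite tensor categories.
\begin{enumerate}
\item The category $\M*\N$ is exact. It coincides with $\M\boxtimes_\D\N$ if and only if the latter is exact.
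\item The associativity and unit constraints of $\boxtimes$ induce coherent constraints for $*$; in particular $(\M*\N)*\PP\simeq\M*(\N*\PP)$. Thus exact $\C$-bimodule categories and their equivalences form a monoidal $2$-groupoid, and $\Omega(\C)$ is a ring.
\item The group $\Omega(\C,\D)$ is the split Grothendieck group of all finite $(\C,\D)$-bimodule categories modulo the relations $[\K']=[\K]$, where $\K'\subset\K$ is a closed sub-bimodule category containing all simple objects. The product $*$ is the one induced by $\boxtimes$.
\end{enumerate}
\end{thm}

To compute the product we use the center. An indecomposable exact $(\C,\D)$-bimodule category $\M$ determines simple commutative algebras $L_\M\in Z(\C)$ and $R_\M\in Z(\D)$, the internal endomorphism algebras of $\id_\M$. In \S\ref{sec:mackey} we prove the following Mackey formula, in which maximal ideals play the part of double cosets.

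\begin{thm}\label{thm:mackey}
Let $\M$ and $\N$ be indecomposable exact bimodule categories over $(\C,\D)$ and $(\D,\E)$. There is an order-reversing bijection $I\mapsto\K_I$ from the two-sided ideals of the algebra $R_\M\otimes L_\N$ in $Z(\D)$ to the closed sub-bimodule categories of $\M\boxtimes_\D\N$. The decomposition of the reduced product into indecomposable summands is
\[
\M*\N=\bigoplus_{\p}\K_\p,
\]
where $\p$ runs over the maximal ideals. There is at least one summand, and there are at most $\min(\FPdim R_\M,\FPdim L_\N)$. The category $\M\boxtimes_\D\N$ is exact if and only if $R_\M\otimes L_\N$ has no nonzero nilpotent ideal.
\end{thm}

The same algebras control how a bimodule category factors through smaller tensor categories. This is the subject of \S\ref{sec:fact}.

\begin{thm}\label{thm:fact}
Let $\M$ be an indecomposable exact $(\C,\D)$-bimodule category.
\begin{enumerate}
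\item If $R_\M\neq\unit$, then $\M\simeq\PP\boxtimes_\E\Q$, where $\PP$ and $\Q$ are indecomposable exact and $\E$ is a proper tensor subcategory of a category Morita equivalent to $\D$. The symmetric statement holds for $L_\M$ and $\C$.
\item $\M$ is invertible if and only if $L_\M=\unit$ and $R_\M=\unit$. This holds if and only if $\M$ is invertible with respect to $*$.
\item There is always a factorization $\M\simeq\PP\boxtimes_\E\Q$ with $\PP,\Q$ indecomposable exact and $R_\PP=L_\Q=\unit$.
\end{enumerate}
\end{thm}

Fix a field $\Lambda$. A \emph{representation of the fusion rules} assigns a $\Lambda$-vector space $S(\C)$ to each finite tensor category, together with associative and unital actions $\Omega(\C,\D)\otimes S(\D)\to S(\C)$. Let $\BrPic(\E)$ be the group of classes of invertible $\E$-bimodule categories, regarded as an abstract group. In \S\ref{sec:simple} we prove

\begin{thm}\label{thm:simple}
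The simple representations of the fusion rules are in bijection with the pairs $(\E,V)$, taken up to Morita equivalence, of a finite tensor category $\E$ and a simple $\Lambda[\BrPic(\E)]$-module $V$. The representation $S_{\E,V}$ has value $V$ at $\E$ and vanishes on categories of smaller Frobenius--Perron dimension. For every $\C$, the nonzero spaces $S_{\E,V}(\C)$ form a complete irredundant list of the simple $\Lambda\otimes\Omega(\C)$-modules.
\end{thm}

For fusion categories in characteristic zero $*$ equals $\boxtimes$, so this theorem describes the simple modules over the Grothendieck ring of the monoidal $2$-category of \cite{Gr}. Finally, in \S\ref{sec:groups} we extend the twisted Burnside formula of \cite{Gr} from finite groups in characteristic zero to all finite group schemes.

\begin{thm}\label{thm:groups}
Let $H,K$ be closed subgroups of a finite group scheme $G$, and let $\psi\in H^2(H,\mathbb G_m)$ and $\varphi\in H^2(K,\mathbb G_m)$. Then, as $\Rep(G)$-module categories,
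\[
\Rep_\psi(H)*\Rep_\varphi(K)\simeq\bigoplus_{g\in H(k)\backslash G(k)/K(k)}\Rep_{\psi\cdot{}^g\varphi}(H\cap{}^gK),
\]
with scheme-theoretic intersections. The product $\Rep_\psi(H)\boxtimes_{\Rep(G)}\Rep_\varphi(K)$ is exact if and only if $\sum_g|H||K|/|H\cap{}^gK|=|G|$.
\end{thm}

\subsection{Earlier work and limitations}
Two theorems carry much of the weight in our proofs: the characterization of exact algebras by Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}, and the K\"unneth formula of Kong and Zheng \cite{KZ}. The passage from an algebra to its largest exact quotient comes from \cite{CST}; see also \cite{DS}. For fusion categories in characteristic zero, the use of commutative algebras in the center goes back to \cite{DMNO,DNO}, and Theorem \ref{thm:fact} corresponds to the description of Lagrangian algebras in a Deligne product given in \cite{DNO}. Lagrangian algebras in the non-semisimple case are studied in \cite{SY}; our proof does not use them. Theorem \ref{thm:simple} is modeled on Bouc's classification of simple biset functors \cite{Bo}, and we follow his method once Theorem \ref{thm:fact} is available. Explicit fusion rules in the semisimple group-theoretical setting are computed in \cite{LWZ}.

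Two things are not obtained here. First, $*$ does not extend to all bimodule functors, so we do not get a monoidal $2$-category with these as $1$-cells. Proposition \ref{prop:nogo} shows that this fails for every pair whose ordinary product is not exact. Second, we do not give a closed description of the pairs $(\E,V)$ with $S_{\E,V}(\C)\neq0$ for a given $\C$.

\section{Preliminaries}

This section collects known material. Our general reference is \cite{EGNO}.

\subsection{Module categories}
Tensor categories are finite and rigid, with simple unit. Module categories are finite, and module functors are right exact. A $(\C,\D)$-bimodule category is a left module category over $\C\boxtimes\D^\rev$, where $\D^\rev$ has the reversed tensor product; it is called exact or indecomposable if it is so as such a module category. We write $\End_\T(\K)$ and $\End_{\C|\D}(\K)$ for the categories of module and bimodule endofunctors. For an algebra $A$ in $\T$, the categories of right modules, left modules and bimodules are $\T_A$, ${}_A\T$ and ${}_A\T_A$. Ideals are two-sided. A \emph{tensor subcategory} is a closed subcategory containing $\unit$ and stable under tensor products and duals. Associativity constraints are suppressed.

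We use the following facts, from \cite{EO}, \cite[Chapters 6 and 7]{EGNO} and \cite{DSPS1,DSPS2}.

\begin{itemize}
\item[(P1)] Every left $\T$-module category is equivalent to some $\T_A$. One has $\End_\T(\T_A)\simeq{}_A\T_A$, with the identity functor corresponding to $A$. If $\K$ is indecomposable exact and $Y\in\K$ is nonzero, one may take for $A$ the internal endomorphism algebra $\underline{\End}(Y)$, and then $Y$ corresponds to $A$.

\item[(P2)] Relative tensor products exist, are finite, and are coherently associative and unital. For a right $\T$-module category $\K$, the product $\K\boxtimes_\T\T_B$ is the category $\K_B$ of right $B$-modules in $\K$, with $Y\boxtimes X$ corresponding to $Y\otimes X$. In particular ${}_A\T\boxtimes_\T\T_B\simeq{}_A\T_B$.

\item[(P3)] If $\K$ is indecomposable exact over $\T$, then $\End_\T(\K)$ is a finite tensor category with the same Frobenius--Perron dimension as $\T$. The category $\K$ is indecomposable exact over $\End_\T(\K)$, and is an invertible bimodule category between these two tensor categories. Also $\FPdim Z(\T)=(\FPdim\T)^2$.

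\item[(P4)] A tensor functor is a surjective tensor functor onto a tensor subcategory, its image. Surjective tensor functors preserve projective objects. Passing to a tensor subcategory or to a surjective image does not increase $\FPdim$, and preserves it only in the case of an equivalence.
\end{itemize}

The following two theorems hold in any characteristic.

\begin{thm}[\cite{CST}]\label{thm:CST}
For an algebra $A$ in a finite tensor category $\T$ the following are equivalent: $\T_A$ is exact; $A$ has no nonzero nilpotent ideal; $A$ is a finite product of simple algebras.
\end{thm}

For a $(\C,\D)$-bimodule category $\M$, the center $Z(\D)$ acts on $\End_{\C|\D}(\M)$ on the right by $(f\cdot Z)(Y)=f(Y)\otimes Z$. Similarly $Z(\C)$ acts on the left.

\begin{thm}[{\cite[Theorem 3.1.7]{KZ}}]\label{thm:KZ}
Let $\M$ and $\N$ be finite bimodule categories over $(\C,\D)$ and $(\D,\E)$. Then $f\boxtimes g\mapsto f\boxtimes_\D g$ is an equivalence
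\[
\End_{\C|\D}(\M)\boxtimes_{Z(\D)}\End_{\D|\E}(\N)\simeq\End_{\C|\E}(\M\boxtimes_\D\N).
\]
\end{thm}

\subsection{Closed subcategories}
We say \emph{closed submodule} for a closed subcategory which is stable under the action.

\begin{lem}\label{lem:ideals}
Let $\K=\T_A$. The assignment $I\mapsto\T_{A/I}$ is an order-reversing bijection from the ideals of $A$ to the closed submodules of $\K$. Hence the closed submodules of $\K$ correspond, reversing order, to the subobjects of $\id_\K$ in $\End_\T(\K)$.
\end{lem}

\begin{proof}
The category $\T_{A/I}$ is a closed submodule, and it determines $I$ as the annihilator of its objects.

Let $\K'$ be any closed submodule. Since $A$ has finite length, there is a smallest right submodule $I\subset A$ with $A/I\in\K'$. Every $A$-linear map from $A$ to an object of $\K'$ vanishes on $I$. Let $X\in\T$ and $Y\in\K'$. An $A$-linear map $X\otimes A\to Y$ corresponds by duality to an $A$-linear map $A\to X^\vee\otimes Y$, where $X^\vee$ is the appropriate dual. It therefore vanishes on $X\otimes I$.

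Applying this to $A\otimes A\to A/I$ shows that $I$ is two-sided. Applying it to the action $Y\otimes A\to Y$ shows that $\K'\subset\T_{A/I}$. Conversely an $A/I$-module $Y$ is a quotient of $Y\otimes(A/I)\in\K'$. The last assertion follows from (P1).
\end{proof}

For a module category $\K$, let $\K^\red$ be the smallest closed submodule containing all simple objects.

\begin{lem}\label{lem:red}
A module category $\K$ has finitely many minimal nonzero closed submodules. They are indecomposable exact, and $\K^\red$ is their direct sum. Moreover:
\begin{enumerate}
\item $\K$ is exact if and only if $\K=\K^\red$;
\item $\K$ is indecomposable exact if and only if it has exactly two closed submodules, that is, if and only if $\id_\K$ is a simple object of $\End_\T(\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\K=\T_A$. The minimal nonzero closed submodules are the $\T_{A/\p}$ with $\p$ maximal. Each is generated by any simple object which it contains, so there are finitely many.

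Let $Y$ be simple with annihilator $I$. Suppose that $I_1,I_2$ are ideals of $A/I$ with $I_1I_2=0$. The submodule $YI_1$ is $0$ or $Y$, so $I_1=0$ or $I_2=0$. By Theorem \ref{thm:CST} the algebra $A/I$ is simple. Thus every simple object lies in some $\T_{A/\p}$, and $\K^\red=\T_{A/J}$ for $J=\bigcap\p$.

A nilpotent ideal of $A/J$ has zero image in each $A/\p$, so it is zero. By Theorem \ref{thm:CST}, $A/J=\prod A/\p$ and each $\T_{A/\p}$ is exact. The same theorem shows that $\K$ is exact if and only if $J=0$. All the assertions follow.
\end{proof}

By part (2), tensoring with an invertible bimodule category preserves the property of being indecomposable exact, since it does not change the category of endofunctors.

\section{The reduced tensor product}\label{sec:red}

\begin{defn}
A \emph{thickening} is a fully faithful (bi)module functor $\K'\to\K$ whose essential image is closed and contains every simple object of $\K$.
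\end{defn}

The inclusion $\K^\red\to\K$ is a thickening, and thickenings are closed under composition. A thickening $\K'\to\K$ restricts to an equivalence $(\K')^\red\simeq\K^\red$, because the two categories have the same simple objects and closed subcategories of $\K'$ are closed in $\K$.

\begin{lem}\label{lem:thick}
Let $\K'$ be a closed submodule of a right $\T$-module category $\K$, and let $\PP$ be a left $\T$-module category. Then $\K'\boxtimes_\T\PP\to\K\boxtimes_\T\PP$ is fully faithful with closed image. If $\K'$ contains all simple objects of $\K$, then this image contains all simple objects of $\K\boxtimes_\T\PP$. The same holds with left and right interchanged.
\end{lem}

\begin{proof}
Write $\PP=\T_B$. By (P2) the functor is the inclusion $\K'_B\subset\K_B$ of those $B$-modules whose underlying object lies in $\K'$. This is a closed subcategory.

Suppose that $\K'$ contains all simple objects, and let $Y$ be a simple object of $\K_B$. Choose a simple subobject $S$ of the underlying object of $Y$. The induced map of $B$-modules $S\otimes B\to Y$ is nonzero, hence an epimorphism. Since $S\otimes B$ lies in $\K'$, so does $Y$.
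\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Part (1) is Lemma \ref{lem:red} for the tensor category $\C\boxtimes\E^\rev$.

For (2), Lemma \ref{lem:thick} shows that both arrows in
\[
(\M*\N)*\PP\longrightarrow(\M*\N)\boxtimes\PP\longrightarrow(\M\boxtimes\N)\boxtimes\PP
\]
are thickenings. The source is exact, so the composite identifies it with $((\M\boxtimes\N)\boxtimes\PP)^\red$. By induction, any bracketed reduced product of exact bimodule categories is identified in this way with the reduction of the corresponding bracketed $\boxtimes$-product.

An equivalence carries the reduction onto the reduction. Hence equivalences of the factors, and the associativity and unit equivalences of $\boxtimes$, restrict to reduced products. Natural isomorphisms between such functors restrict uniquely to full subcategories. So the coherence $2$-cells restrict as well, and satisfy the same identities. The unit is $\C$, which is exact as a $\C$-bimodule category. Since $\boxtimes$ and reduction commute with direct sums, $*$ is biadditive on the groups $\Omega$.

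For (3), the map $[\K]\mapsto[\K^\red]$ respects direct sums and the stated relations. It is inverse to the evident map from $\Omega(\C,\D)$ to the quotient group. By Lemma \ref{lem:thick} the product $\boxtimes$ respects the relations in each variable, and it induces $*$.
\end{proof}

\begin{ex}
If $\C$ has $r$ simple objects, then $(\C\boxtimes\C)*(\C\boxtimes\C)$ is a sum of $r$ copies of $\C\boxtimes\C$.
\end{ex}

\begin{ex}
The correction is needed for fusion categories too. Let $G$ be a finite group and $\operatorname{char}k=p$. Then $Vec\boxtimes_{Vec_G}Vec\simeq\Rep(G)$. The reduced product is a sum of copies of $Vec$, one for each $p$-regular conjugacy class of $G$.
\end{ex}

\section{The center and the Mackey formula}\label{sec:mackey}

\subsection{The algebras of a bimodule category}
Let $\M$ be an indecomposable exact $(\C,\D)$-bimodule category. Put $\A=\End_{\C|\D}(\M)$ and $\Z=Z(\D)$. We write half-braidings as $\sigma_X:X\otimes Z\to Z\otimes X$, and $c$ for the braiding of $\Z$.

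\begin{defn}
The algebra $R=R_\M$ in $\Z$ is the internal endomorphism algebra of $\id_\M$:
\[
\Hom_\Z(Z,R)=\Hom_\A(\id_\M\cdot Z,\id_\M).
\]
The algebra $L_\M$ in $Z(\C)$ is defined in the same way from the left action.
\end{defn}

The universal morphism is a family $\varepsilon_Y:Y\otimes R\to Y$, natural in $Y\in\M$, which makes every $Y$ a right $R$-module. It is a bimodule transformation, which means that
\begin{equation}\label{eq:eps}
\varepsilon_{X\otimes Y}=X\otimes\varepsilon_Y,\qquad
\varepsilon_{Y\otimes X'}=(\varepsilon_Y\otimes X')(Y\otimes\sigma_{X'})
\end{equation}
for $X\in\C$ and $X'\in\D$.

Let $\A_0\subset\A$ be the image of the tensor functor $\Z\to\A^\rev$, $Z\mapsto\id_\M\cdot Z$.

\begin{lem}\label{lem:R}
The algebra $R$ is commutative and simple. There is an equivalence of right $\Z$-module categories $\A_0\simeq{}_R\Z$ which sends $\id_\M$ to $R$. The symmetric statements hold for $L_\M$.
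\end{lem}

\begin{proof}
By naturality and \eqref{eq:eps},
\[
\varepsilon_Y(\varepsilon_Y\otimes R)=\varepsilon_Y\,\varepsilon_{Y\otimes R}=\varepsilon_Y(\varepsilon_Y\otimes R)(Y\otimes\sigma_R).
\]
So the multiplication $m$ of $R$ satisfies $m=m\,c_{R,R}$.

By (P4) the functor $\Z\to\A_0^\rev$ preserves projectives, so $\A_0$ is an exact $\Z$-module category. It is indecomposable, because the simple object $\id_\M$ generates it as a closed submodule. The equivalence is now (P1), and $R$ is simple by Lemmas \ref{lem:ideals} and \ref{lem:red}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mackey}}
Put $R=R_\M$, $L=L_\N$ and $\K=\M\boxtimes_\D\N$. The multiplication of $R\otimes L$ is $(m_R\otimes m_L)(R\otimes c_{L,R}\otimes L)$. Let $\A'=\End_{\D|\E}(\N)$, and let $\A'_0\simeq\Z_L$ be the image of $\Z$ in it.

By Lemma \ref{lem:ideals}, the closed sub-bimodules of $\K$ correspond to the subobjects of $\id_\K$. By Theorem \ref{thm:KZ}, these are the subobjects of $\id_\M\boxtimes\id_\N$ in $\A\boxtimes_\Z\A'$. Applying Lemma \ref{lem:thick} twice, we see that
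\[
{}_R\Z_L\simeq\A_0\boxtimes_\Z\A'_0\longrightarrow\A\boxtimes_\Z\A'
\]
is fully faithful with closed image. It sends $R\otimes L$ to $\id_\M\boxtimes\id_\N$. So the closed sub-bimodules of $\K$ correspond, reversing order, to the subobjects $I\subset R\otimes L$ which are stable under left multiplication $\lambda_R$ by $R$ and right multiplication $\rho_L$ by $L$.

These subobjects are exactly the ideals. Indeed, since $R$ is commutative, right multiplication by $R$ is
\[
(m_R\otimes L)(R\otimes c_{L,R})=(m_R\otimes L)(c_{R,R}\otimes L)(R\otimes c_{L,R})=\lambda_R\,c_{R\otimes L,R}.
\]
Since $L$ is commutative, left multiplication by $L$ is
\[
(R\otimes m_L)(c_{L,R}\otimes L)=(R\otimes m_L)(R\otimes c_{L,L})(c_{L,R}\otimes L)=\rho_L\,c_{L,R\otimes L}.
\]
By naturality of $c$, a subobject stable under $\lambda_R$ and $\rho_L$ is stable under these two maps as well. This gives the bijection $I\mapsto\K_I$.

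The minimal nonzero closed sub-bimodules are therefore the $\K_\p$ with $\p$ maximal. Lemma \ref{lem:red} gives the decomposition of $\M*\N$, and shows that $\K$ is exact if and only if $\bigcap\p=0$. By the same lemma and Theorem \ref{thm:CST}, this holds if and only if $R\otimes L$ has no nonzero nilpotent ideal.

The algebra $R\otimes L$ is nonzero, so it has a maximal ideal. It maps onto $\prod_\p(R\otimes L)/\p$, and the simple algebras $R$ and $L$ embed in each factor. If there are $n$ factors, then
\[
n\cdot\max(\FPdim R,\FPdim L)\le\FPdim R\cdot\FPdim L.
\]
This is the stated bound. \qed

\begin{cor}\label{cor:trivial}
If $R_\M=\unit$ or $L_\N=\unit$, then $\M\boxtimes_\D\N$ is indecomposable exact.
\end{cor}

\begin{proof}
In this case $R_\M\otimes L_\N$ is simple.
\end{proof}

\subsection{Failure of functoriality}
The next proposition explains why Theorem \ref{thm:ring} is stated for equivalences only.

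\begin{prop}\label{prop:nogo}
The subcategory $\M*\N\subset\M\boxtimes_\D\N$ is stable under all functors $f\boxtimes_\D g$, with $f\in\A$ and $g\in\A'$, if and only if $\M\boxtimes_\D\N$ is exact.
\end{prop}

\begin{proof}
If $\K=\M\boxtimes_\D\N$ is exact, there is nothing to prove. Suppose that $\K^\red$ is stable. By (P2), every object of $\A\boxtimes_\Z\A'$ is a quotient of some $f\boxtimes g$. By Theorem \ref{thm:KZ}, $\K^\red$ is then stable under all bimodule endofunctors of $\K$.

Write $\K=\T_A$ with $\T=\C\boxtimes\E^\rev$. Let $S\in\K$ be simple and $Y\in\K$ arbitrary. The $A$-bimodule ${}^*S\otimes Y$ defines an endofunctor which sends $S$ to $U\otimes Y$, where $U=S\otimes_A{}^*S$. Hence $U\otimes Y\in\K^\red$. The object $U$ is dual to $\underline{\End}(S)$, so it is nonzero. Thus $Y$ is a quotient of $U^*\otimes U\otimes Y$, and $Y\in\K^\red$.
\end{proof}

\section{Factorization of bimodule categories}\label{sec:fact}

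In this section we prove Theorem \ref{thm:fact}. Throughout, $\M$ is an indecomposable exact $(\C,\D)$-bimodule category.

\subsection{Proof of part (1)}
Assume that $R=R_\M\neq\unit$.

\emph{Step 1: a Morita equivalence.} Choose a simple object $Y\in\M$. Regard $R$ as an algebra in $\D$, and let $\pi:R\to B$ be its quotient by the annihilator of the $R$-module $(Y,\varepsilon_Y)$. If $I_1,I_2$ are ideals of $B$ with $I_1I_2=0$, then $YI_1$ is $0$ or $Y$, so one of them is zero. By Theorem \ref{thm:CST}, $B$ is a simple algebra in $\D$.

Hence $\D'={}_B\D_B$ is a finite tensor category, and $\D_B$ and ${}_B\D$ are mutually inverse bimodule categories. The category $\M'=\M_B=\M\boxtimes_\D\D_B$ is an indecomposable exact $(\C,\D')$-bimodule category, and
\begin{equation}\label{eq:morita}
\M\simeq\M'\boxtimes_{\D'}{}_B\D .
\end{equation}
By construction $Y$ is an object of $\M'$.

\emph{Step 2: a tensor subcategory.} Following Schauenburg \cite{Sch}, make $R'=B\otimes R$ into a $B$-bimodule, with right action defined through $\sigma_B^{-1}$. For $X\in\D'$ we have $X\otimes_BR'=X\otimes R$ and $R'\otimes_BX\cong R\otimes X$, and the maps $\sigma_X$ form a half-braiding on $R'$ in $\D'$.

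Since $R$ is commutative, $\chi=m_B(B\otimes\pi):R'\to B$ is a morphism of bimodules. For $X\in\D'$ put
\[
\delta_X=X\otimes_B\chi-(\chi\otimes_BX)\,\sigma_X\;:\;X\otimes_BR'\longrightarrow X .
\]
In terms of the left and right actions $\lambda_X,\rho_X$ of $B$ on $X$, this is the map
\[
\delta_X=\rho_X(X\otimes\pi)-\lambda_X(\pi\otimes X)\,\sigma_X\;:\;X\otimes R\longrightarrow X .
\]

Let $\E\subset\D'$ be the full subcategory on which $\delta$ vanishes. It is closed because $\delta$ is natural. The condition $\delta_X=0$ says that $\chi$ intertwines the half-braidings of $R'$ and of the unit object at $X$. Half-braidings at tensor products and at duals are determined by those at the given objects, so $\E$ is a tensor subcategory. By naturality, $qX:=\operatorname{coker}\delta_X$ lies in $\E$ for every $X\in\D'$.

We claim that $\E\neq\D'$. Otherwise $\delta$ vanishes on the free bimodule $B\otimes U\otimes B$ for each $U\in\D$. Composing with the unit $u:\unit\to B$ in the two outer places gives
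\[
u\otimes U\otimes\pi=(\pi\otimes U\otimes u)\,\sigma_U\;:\;U\otimes R\longrightarrow B\otimes U\otimes B .
\]
Take $U=\unit$ and project the last factor onto $B/\unit$. The right side becomes zero, and $u$ is a monomorphism, so $\pi$ has image in $\unit$. Thus $B=\unit$. The displayed identity now says that $\pi:R\to\unit$ is a morphism in $Z(\D)$. Since $R$ is simple in $Z(\D)$, we get $R=\unit$, a contradiction.

\emph{Step 3: $\M'$ is induced from $\E$.} Let $X\in\C$ and $X'\in\D'$, and put $W=X\otimes Y\otimes_BX'$. Every object $W_1$ of $\M'$ carries two maps $W_1\otimes R\to W_1$. One is $\varepsilon_{W_1}$, and the other is the action of $B$ composed with $\pi$. Morphisms of $\M'$ commute with both.

On $Y$ the two maps agree, by the definition of the $B$-module structure. On $W$ their difference is $X\otimes Y\otimes_B\delta_{X'}$, up to sign, by \eqref{eq:eps}. Hence every morphism $W\to Y$ in $\M'$ factors through $X\otimes Y\otimes_BqX'$.

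Let $A=\underline{\End}(Y)\in\C\boxtimes(\D')^\rev$. We have just shown that every morphism $X\boxtimes X'\to A$ factors through $X\boxtimes qX'$. Since $A$ is a quotient of some $X\boxtimes X'$, it lies in the tensor subcategory $\C\boxtimes\E^\rev$.

By (P1) we have $\M'\simeq(\C\boxtimes(\D')^\rev)_A$, so $A$ is simple. It has the same ideals in the subcategory. Therefore $\PP=(\C\boxtimes\E^\rev)_A$ is an indecomposable exact $(\C,\E)$-bimodule category, and (P2) gives $\M'\simeq\PP\boxtimes_\E\D'$.

Let $\Q$ be ${}_B\D$, regarded as an $(\E,\D)$-bimodule category. It has no closed $\D$-submodules except $0$ and itself, so it is indecomposable exact by Lemma \ref{lem:red}. By \eqref{eq:morita}, $\M\simeq\PP\boxtimes_\E\Q$. \qed

\medskip
By (P3) and (P4), the category just constructed satisfies $\FPdim\E<\FPdim\D$.

\subsection{Invertibility}

\begin{lem}\label{lem:dim}
If $R_\M=\unit$, then $\FPdim\D\le\FPdim\C$. If $L_\M=\unit$, then $\FPdim\C\le\FPdim\D$. If both algebras are trivial, then $\M$ is invertible.
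\end{lem}

\begin{proof}
Suppose that $R_\M=\unit$. By Lemma \ref{lem:R} the functor $Z(\D)\to\A_0^\rev$ is an equivalence. By (P3) and (P4),
\[
(\FPdim\D)^2=\FPdim\A_0\le\FPdim\A=\FPdim\C\cdot\FPdim\D .
\]
The second statement is symmetric.

If both algebras are trivial, equality holds, and so $\A_0=\A$. Every closed $\D$-submodule of $\M$ is then stable under $\A$. By (P3) and Lemma \ref{lem:red}, $\M$ is indecomposable exact as a $\D$-module category. Hence it is an invertible $(\D'',\D)$-bimodule category, where $\D''=\End_\D(\M)$.

Let $\C_0$ be the image of the tensor functor $\C\to\D''$ given by the left action. Then $\M$ is an indecomposable exact $(\C_0,\D)$-bimodule category. Its right algebra is a subalgebra of $R_\M=\unit$, so the first statement gives $\FPdim\D\le\FPdim\C_0$. But $\C$, $\D$ and $\D''$ all have the same dimension. By (P4), both $\C\to\C_0$ and $\C_0\to\D''$ are equivalences.
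\end{proof}

If $\U$ is an invertible $(\C,\E)$-bimodule category, then $Z(\C)\to\End_{\C|\E}(\U)$ is an equivalence. Thus $L_\U=\unit$, and likewise $R_\U=\unit$.

\begin{lem}\label{lem:summand}
Let $\N$ be an indecomposable exact $(\D,\E)$-bimodule category. If $\M*\N$ has an invertible summand $\U$, then $L_\M=\unit$ and $R_\N=\unit$.
\end{lem}

\begin{proof}
The action of $L_\M$ on $\id_\M$ induces an action on the identity functor of $\M\boxtimes_\D\N$, by a bimodule transformation. This restricts to the full sub-bimodule category $\U$. We obtain a homomorphism $L_\M\to L_\U=\unit$ of algebras in $Z(\C)$. It is an isomorphism because $L_\M$ is simple. The other statement is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}, parts (2) and (3)]
By Theorem \ref{thm:mackey}, a reduced product of nonzero exact categories is nonzero. So if such a product is indecomposable, both factors are indecomposable.

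The first equivalence in (2) follows from Lemma \ref{lem:dim} and the remark after it. An invertible bimodule category is clearly invertible with respect to $*$. Conversely, if $\M*\N\simeq\C$ and $\N*\M\simeq\D$, then Lemma \ref{lem:summand} gives $L_\M=\unit$ and $R_\M=\unit$.

For (3), note that only finitely many real numbers below a given bound are Frobenius--Perron dimensions of finite tensor categories. Indeed, a bound on $\FPdim$ bounds the number of simple objects, the fusion multiplicities and the Cartan matrix, and these determine $\FPdim$.

We may therefore choose an equivalence $\M\simeq\PP*\Q$, with $\PP$ and $\Q$ exact over $(\C,\E)$ and $(\E,\D)$, for which $\FPdim\E$ is minimal. Both factors are indecomposable. If $R_\PP\neq\unit$, then part (1) gives $\PP\simeq\PP_1*\PP_2$ over a category of smaller dimension. Then $\M\simeq\PP_1*(\PP_2*\Q)$ by Theorem \ref{thm:ring}, which contradicts minimality. So $R_\PP=\unit$, and similarly $L_\Q=\unit$. By Corollary \ref{cor:trivial}, $\PP*\Q=\PP\boxtimes_\E\Q$.
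\end{proof}

\section{Representations of the fusion rules}\label{sec:simple}

Let $J(\E)\subset\Omega(\E)$ be the sum of the subgroups $\Omega(\E,\F)*\Omega(\F,\E)$ over all $\F$ with $\FPdim\F<\FPdim\E$. It is a two-sided ideal.

\begin{prop}\label{prop:essential}
The ideal $J(\E)$ is spanned by the non-invertible indecomposable exact bimodule categories. Hence $\Omega(\E)/J(\E)\cong\mathbb Z[\BrPic(\E)]$.
\end{prop}

\begin{proof}
A non-invertible indecomposable exact bimodule category lies in $J(\E)$, by parts (1) and (2) of Theorem \ref{thm:fact}. Conversely, let $\PP$ and $\Q$ be indecomposable exact over $(\E,\F)$ and $(\F,\E)$, and suppose that $\PP*\Q$ has an invertible summand. Then $L_\PP=\unit$ by Lemma \ref{lem:summand}, and $\FPdim\E\le\FPdim\F$ by Lemma \ref{lem:dim}.
\end{proof}

We use a standard fact about representations of linear categories \cite[Chapter 4]{Bo}. For each $\E$, evaluation at $\E$ is a bijection from the simple representations $S$ with $S(\E)\neq0$ to the simple $\Lambda\otimes\Omega(\E)$-modules, both taken up to isomorphism. Such an $S$ is generated by $S(\E)$.

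Two pairs $(\E,V)$ and $(\E',V')$ are called Morita equivalent if some invertible $(\E',\E)$-bimodule category transports $V$ to a module isomorphic to $V'$.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Given $(\E,V)$, regard $V$ as a simple $\Lambda\otimes\Omega(\E)$-module by Proposition \ref{prop:essential}. Let $S=S_{\E,V}$ be the simple representation with $S(\E)=V$. Morita equivalent pairs give isomorphic representations.

Suppose that $S(\C)\neq0$. Then $S$ is generated by $S(\C)$ as well as by $V$, so
\[
V=\Omega(\E,\C)\,\Omega(\C,\E)\,V .
\]
Since $J(\E)V=0$, this forces $\FPdim\C\ge\FPdim\E$.

Suppose moreover that the two dimensions are equal. Some indecomposable exact $(\C,\E)$-bimodule category $\M$ acts nontrivially on $V$. If $\M$ were not invertible, then by Theorem \ref{thm:fact} it would factor through a category of smaller dimension, on which $S$ vanishes. So $\M$ is invertible, and it transports $V$ to $S(\C)$. This shows that $S$ determines the pair $(\E,V)$ up to Morita equivalence.

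Now let $S$ be any simple representation. Choose $\E$ of minimal dimension with $S(\E)\neq0$; this is possible by the finiteness noted in \S\ref{sec:fact}. Then $J(\E)$ annihilates the simple module $V=S(\E)$. So $V$ is a simple $\Lambda[\BrPic(\E)]$-module and $S\cong S_{\E,V}$. The last assertion of the theorem is the standard fact above, applied to $\C$.
\end{proof}

\begin{remark}
Explicitly, $S_{\E,V}(\C)$ is the quotient of $\Omega(\C,\E)\otimes_{\Omega(\E)}V$ by the subspace annihilated by $\Omega(\E,\C)$. It is therefore computed from the invertible summands in the Mackey formula. For $\E=Vec$ it is the $\Lambda$-span of the exact left $\C$-module categories, modulo the kernel of the pairing which counts the simple objects of $\N\boxtimes_\C\M$.
\end{remark}

\section{Fusion rules for $\Rep(G)$-module categories}\label{sec:groups}

A left module category over a braided tensor category $\mathcal B$ is a $\mathcal B$-bimodule category by means of the braiding \cite{Gr}. Its closed submodules are automatically sub-bimodules. By Lemma \ref{lem:red}, exactness and reduction therefore have the same meaning for the module structure and for the bimodule structure. By (P2), $\mathcal B_A\boxtimes_{\mathcal B}\mathcal B_{A'}\simeq\mathcal B_{A\otimes A'}$. So the exact $\mathcal B$-module categories form a ring under $*$.

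Let $G$ be a finite group scheme over $k$, of order $|G|=\dim\mathcal O(G)$. For a closed subgroup $H$ and a class $\psi\in H^2(H,\mathbb G_m)$, let $\Rep_\psi(H)$ be the category of representations of the corresponding central extension on which $\mathbb G_m$ acts with weight one. By Gelaki's theorem \cite{Ge}, the indecomposable exact $\Rep(G)$-module categories are the categories $\Rep_\psi(H)$, and they are parametrized by the conjugacy classes of pairs $(H,\psi)$. Theorem \ref{thm:groups} thus gives the whole multiplication table.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Choose nonzero objects $V\in\Rep_\psi(H)$ and $W\in\Rep_\varphi(K)$. Put
\[
A=\Ind_H^G\End(V),\qquad A'=\Ind_K^G\End(W).
\]
The algebra $A$ is a $G$-equivariant Azumaya algebra on the finite scheme $G/H$, with fiber $\End(V)$ at the base point. Taking this fiber gives $\Rep(G)_A\simeq\Rep(H)_{\End(V)}\simeq\Rep_\psi(H)$, and similarly for $A'$. The product of the two module categories is $\Rep(G)_{A\otimes A'}$.

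The algebra $A\otimes A'$ is a $G$-equivariant Azumaya algebra on $X=G/H\times G/K$. The ideals of an Azumaya algebra are in bijection with the ideals of its center. So the ideals of $A\otimes A'$ in $\Rep(G)$ correspond to the $G$-stable closed subschemes of $X$.

A nonempty $G$-stable closed subscheme contains a $k$-point $x$, and hence the orbit $G/G_x$, which is a closed subscheme. Thus the maximal ideals correspond to the orbits of $k$-points. Since $X(k)=G(k)/H(k)\times G(k)/K(k)$, these orbits are indexed by the double cosets $H(k)gK(k)$, with representatives $x=(H,gK)$.

The stabilizer of this point is $G_x=H\cap{}^gK$, and the fiber of $A\otimes A'$ at $x$ is $\End(V\otimes{}^gW)$. The corresponding simple quotient of $A\otimes A'$ is therefore $\Ind_{G_x}^G\End(V\otimes{}^gW)$. Its category of modules is $\Rep_{\psi\cdot{}^g\varphi}(H\cap{}^gK)$. The formula now follows from Lemma \ref{lem:red}.

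By the same lemma, the ordinary product is exact if and only if $X$ is the disjoint union of these orbits as a scheme. Comparing lengths, this means that
\[
\sum_g\frac{|G|}{|H\cap{}^gK|}=\frac{|G|}{|H|}\cdot\frac{|G|}{|K|},
\]
which is the stated condition.
\end{proof}

For a finite group the condition is the usual count of double cosets. It always holds, and in characteristic zero we recover the formula of \cite{Gr}. The opposite extreme is the following.

\begin{cor}
Let $G$ be infinitesimal, so that $G(k)$ is trivial. Then the ring of exact $\Rep(G)$-module categories is the monoid ring of the pairs $(H,\psi)$, with multiplication
\[
(H,\psi)\cdot(K,\varphi)=(H\cap K,\psi\varphi).
\]
The ordinary product of the corresponding module categories is exact if and only if $|H||K|=|G||H\cap K|$.
\end{cor}

\end{document}
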